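\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\NN}{\mathcal N}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\oi}{\frac1{2\pi i}\oint_{\Gamma_j}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Null-controllability at every time]{Boundary null-controllability of coupled parabolic equations: an exact criterion at every time, including the minimal one}
\author{Claude}
\date{Autonomous unpublished manuscript}

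\begin{abstract}
Let $L=-D\partial_{xx}+A(x)$ on $(0,\pi)$, where $D$ is a positive diagonal $n\times n$ matrix and $A$ is any bounded real matrix function. The boundary null controllability of $y_t+Ly=0$ may require a minimal time $T_0>0$, and a formula for $T_0$ does not say what happens at $T=T_0$. We give a necessary and sufficient condition for null controllability at each time $T>0$, and we determine the control cost up to multiplicative constants. We assume neither a triangular coupling nor a Riesz basis of eigenfunctions. With one control the condition is explicit: it involves the distance from the origin to the affine hull of each group of suitably normalized eigenfunctions. For the system of two equations studied by Samb, it reduces to a single inequality, valid for all diffusion coefficients. For every diffusion ratio and every $T_0\in(0,\infty)$, some couplings give null controllability at the minimal time $T_0$ and others do not.
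\end{abstract}

\maketitle

\section{Introduction and main results}

We study $n$ coupled parabolic equations on an interval, with $m$ controls acting at one endpoint. For $T>0$, consider
\begin{equation}\label{sys}
\begin{cases}
y_t+Ly=0&\text{in }(0,\pi)\times(0,T),\\
y(0,\cdot)=Bu,\quad y(\pi,\cdot)=0&\text{on }(0,T),\\
y(\cdot,0)=y_0&\text{in }(0,\pi),
\end{cases}
\end{equation}
where
\[
L=-D\partial_{xx}+A(x),\quad D=\diag(d_1,\dots,d_n),\quad d_i>0,\quad A\in L^\infty(0,\pi;M_n(\R)),\quad B\in M_{n,m}(\R).
\]
Our starting point is the cascade system given by $n=2$, $m=1$ and
\begin{equation}\label{two}
D=\diag(1,\nu),\qquad A(x)=q(x)\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}0\\1\end{pmatrix},
\end{equation}
with $\nu>0$ and $q\in L^\infty(0,\pi)$. For $y_0\in H^{-1}=H^{-1}(0,\pi;\R^n)$ and $u\in L^2(0,T;\R^m)$, problem \eqref{sys} has a unique solution in the sense of transposition, and it belongs to $C^0([0,T];H^{-1})$; see \cite{FGT,TW}. We use the usual terminology.
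\begin{enumerate}
\item The system is \emph{approximately controllable} at time $T$ if, for each $y_0$, the final states $y(\cdot,T)$ form a dense subset of $H^{-1}$.
\item It is \emph{null controllable} at time $T$ if, for each $y_0$, some control gives $y(\cdot,T)=0$.
\end{enumerate}
The costs, with values in $[0,+\infty]$, are
\[
K(T,y_0)=\inf\{\|u\|_{L^2(0,T)}:\ y(\cdot,T)=0\},\qquad K(T)=\sup_{\|y_0\|_{H^{-1}}\le1}K(T,y_0).
\]
By the closed graph theorem, null controllability at time $T$ means that $K(T)<\infty$. Since the coefficients are real, we may allow complex data and controls without changing $K(T)$.

A single equation is null controllable from the boundary in any time \cite{FR}. The same holds for $D=\mathrm{Id}$ and constant $A$ under a rank condition \cite{FGT,AK11}. Dolecki \cite{Dol} discovered that a pointwise control may need a positive \emph{minimal time} $T_0$: null controllability holds for $T>T_0$ and fails for $T<T_0$. Ammar Khodja, Benabdallah, Gonz\'alez-Burgos and de Teresa found this phenomenon for system \eqref{sys}, first for distinct diffusions and constant $A$ \cite{AK14}, then for \eqref{two} with $\nu=1$ \cite{AK16}. Samb \cite{Samb} computed $T_0$ for \eqref{two} with $\nu\ne1$. He also showed that the eigenfunctions may condense together with the eigenvalues, so that they are not a Riesz basis. The block moment method of Benabdallah, Boyer and Morancey \cite{BBM}, extended to non-scalar controls in \cite{BM}, gives $T_0$ in a general abstract setting.

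The estimates behind these results lose a subexponential factor in the eigenvalue. They therefore decide neither the case $T=T_0$ nor the size of the cost as $T\downarrow T_0$. For Dolecki's problem, Lissy \cite{Lis} showed that this cost can blow up arbitrarily fast. Recently Lhachemi, Prieur and Tr\'elat \cite{LPT} described the null-controllable data of cascades with equal diffusions and a distributed control. Their necessary and sufficient weights differ by a factor $e^{Ck}$ at frequency $k$.

Exact criteria are known in another setting. Using McPhail's interpolation theorem \cite{McP}, Jacob and Partington \cite{JP} characterized the null controllability of diagonal systems, with controls on $(0,\infty)$, by a Carleson measure condition. Jacob, Partington and Pott treated several inputs and Jordan blocks \cite{JPP07,JPP13}. These theorems require a Riesz basis of eigenvectors or of Jordan chains, which is the property that can fail for \eqref{two}.

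In this paper we obtain an exact criterion for every system of the form \eqref{sys}. We take the grouping of eigenvalues from \cite{BBM}, the passage from $(0,\infty)$ to $(0,T)$ from Schwartz \cite{Sch}, and the Hardy space viewpoint from \cite{JP,JPP07}. Our dyadic sums are a form of the Carleson condition of \cite{HR}. The main point is that division by an inner function solves all the block moment problems at once, without loss, and that for one control the result can be computed from an ordinary differential equation.

Section 2 treats the general system. Section 3 treats one control, and then system \eqref{two}. The Appendix contains examples of the behaviour at the minimal time.

Throughout, $c$ and $C$ denote positive constants that depend only on $D$, $A$, $B$ and on a compact interval of $(0,\infty)$ in which $T$ varies. We write $a\asymp b$ if $ca\le b\le Ca$; both sides may be infinite. We begin with the result for two equations.

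\begin{theorem}\label{thm1}
Consider \eqref{sys}--\eqref{two} with any $\nu>0$ and $q\in L^\infty(0,\pi)$, and set
\[
I_k=\int_0^\pi q(x)\sin(kx)\sin\Big(\frac{k(\pi-x)}{\sqrt\nu}\Big)\,dx,\qquad k\ge1 .
\]
The system is null controllable at time $T>0$ if and only if $I_k\ne0$ for all $k$ and
\begin{equation}\label{G}
G(T):=\sup_{N\ge1}\ \sum_{k=N}^{2N}\frac{k^2}{I_k^2}\,\exp\Big(2\pi\Big(1+\frac1{\sqrt\nu}\Big)k-2Tk^2\Big)<\infty .
\end{equation}
Moreover, if no $I_k$ vanishes, then $K(T)^2\asymp G(T)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If no $I_k$ vanishes, \eqref{G} gives
\begin{equation}\label{T0}
T_0=\limsup_{k\to\infty}\frac{-\log|I_k|}{k^2}\qquad\text{for every }\nu>0 .
\end{equation}
This recovers the minimal time of \cite{AK16} for $\nu=1$, and that of \cite{Samb}, where three ranges of $\nu$ are treated separately.
\item The constants stay bounded as $T\downarrow T_0>0$. Hence the theorem gives the exact order of the cost near a positive minimal time.
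\item For every $\nu>0$ and every value of $T_0$ in $(0,\infty)$, both answers occur at $T=T_0$ (Proposition \ref{both}).
\end{enumerate}
\end{remark}

For the general system we need some notation. Let $R=1+\|A\|_{L^\infty}$, where matrices carry the operator norm. Cut the set $S=\{d_ik^2:1\le i\le n,\ k\ge1\}$ at every gap longer than $2R$. This gives consecutive sets $S_1,S_2,\dots$, which are finite by Lemma \ref{spec}. Put
\[
\mu_j=\min S_j,\qquad \Omega_j=\{z\in\C:\ \min S_j-R<\Re z<\max S_j+R,\ |\Im z|<R\},\qquad\Gamma_j=\partial\Omega_j .
\]
These disjoint rectangles contain the spectrum of $L$ with Dirichlet conditions. Let $P_j$ be the Riesz projection associated with $\Omega_j$, let $E_j$ be its range and let $n_j=\dim E_j$. The norm on $E_j$ is that of $L^2(0,\pi;\C^n)$.

We use the bilinear pairing $\langle f,g\rangle=\int_0^\pi f\cdot g$. The transpose of $L$ is $L^*=-D\partial_{xx}+A\tr$, and $P_j^*$, $E_j^*$ are the corresponding objects for $L^*$. Define $b_j:\C^m\to E_j$ by
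\[
\langle b_jv,\theta\rangle=Bv\cdot D\theta'(0),\qquad\theta\in E_j^* .
\]
Let $\delta_j$ be the radius of the largest ball of $E_j$, centred at $0$, that is contained in
\[
\Big\{\sum_{r<n_j}(L-\mu_j)^rb_jv_r:\ \sum_r|v_r|^2\le1\Big\}.
\]
Thus $\delta_j$ is the least singular value of the Kalman matrix of the $j$-th group. Finally, let $K_j(T)$ be the supremum of $K(T,y_0)$ over $y_0\in E_j$ with $\|y_0\|_{H^{-1}}\le1$.

\begin{theorem}\label{thm2}
Let $n,m\ge1$ and let $D$, $A$, $B$ be as in \eqref{sys}.
\begin{enumerate}
\item If $\delta_j=0$ for some $j$, the system is neither approximately nor null controllable, at any time.
\item If $\delta_j>0$ for all $j$, there are numbers $\kappa_j>0$, independent of $T$, such that
\begin{equation}\label{weights}
K_j(T)\asymp\kappa_je^{-T\mu_j},\qquad c\le\kappa_j\delta_j\le Ce^{C\sqrt{\mu_j}},
\end{equation}
and
\begin{equation}\label{main}
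K(T)^2\asymp\sup_{N>0}\ \sum_{N\le\mu_j<4N}\kappa_j^2\,e^{-2T\mu_j}.
\end{equation}
In particular, the system is null controllable at time $T$ if and only if this supremum is finite.
\end{enumerate}
\end{theorem}

When $m=1$, the weights $\kappa_j$ can be computed. Let $V(x,z)$ be the $n\times n$ matrix solution of
\[
-DV''+AV=zV,\qquad V(\pi,z)=0,\quad V'(\pi,z)=-\mathrm{Id}.
\]
With $\adj$ denoting the adjugate matrix, set
\[
\chi(z)=\det V(0,z),\qquad Y(z)=V(\cdot,z)\,\adj\big(V(0,z)\big)B\in L^2(0,\pi;\C^n).
\]
The function $Y(z)$ solves $-DY''+AY=zY$ and takes the values $\chi(z)B$ at $x=0$ and $0$ at $x=\pi$. It is the analogue of the flat parametrization of the heat equation in \cite{LMR}. The zeros of $\chi$ are the eigenvalues of $L$. Let $\lambda$ run over the zeros in $\Omega_j$, let $r\ge0$ be less than the order of the zero $\lambda$, and define
\begin{equation}\label{rho}
\rho_j=\min\Big\{\Big\|\sum_{\lambda,r}a_{\lambda,r}\,\partial_z^rY(\lambda)\Big\|_{L^2}:\ a_{\lambda,r}\in\C,\ \sum_\lambda a_{\lambda,0}=1\Big\}.
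\end{equation}
For simple eigenvalues, $\rho_j$ is the distance from $0$ to the affine hull of the eigenfunctions $Y(\lambda)$, $\lambda\in\Omega_j$.

\begin{theorem}\label{thm3}
Let $m=1$ and $\sigma=\sum_{i=1}^nd_i^{-1/2}$.
\begin{enumerate}
\item For each $j$, the following are equivalent: $\delta_j>0$; $\rho_j>0$; $Y(\lambda)\neq0$ for every eigenvalue $\lambda\in\Omega_j$.
\item If these conditions hold for all $j$, then $\kappa_j\asymp\mu_j^{-n/2}e^{\pi\sigma\sqrt{\mu_j}}/\rho_j$.
\end{enumerate}
Consequently, \eqref{sys} is null controllable at time $T$ if and only if all the $\rho_j$ are positive and
\[
\sup_{N>0}\ \sum_{N\le\mu_j<4N}\frac{\exp\big(2\pi\sigma\sqrt{\mu_j}-2T\mu_j\big)}{\mu_j^{\,n}\,\rho_j^2}<\infty ,
\]
and this supremum is then comparable to $K(T)^2$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm2} gives $T_0=\limsup_j\mu_j^{-1}\log(1/\delta_j)$, a formula of the kind obtained in \cite{BBM,BM}. What is new is the two-sided estimate \eqref{main} and the evaluation of the weights in Theorem \ref{thm3}.
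\item The proof also identifies exactly which initial data can be steered to zero at a given time, even for $T\le T_0$ (Proposition \ref{data}).
\item For $m\ge2$ the weights are given by a matrix inner function, in \eqref{cj}, and we have no closed form for them. Remark \ref{nonlocal} shows that they cannot be recovered from $L$ and $b_j$ alone. Also, we do not track the constants as $T\to0$.
\end{enumerate}
\end{remark}

We end this section with the duality relation. For $\theta_0\in H^1_0(0,\pi;\C^n)$ and $\theta(t)=e^{-(T-t)L^*}\theta_0$, one has (see \cite{FGT,TW})
\[
\langle y(T),\theta_0\rangle-\langle y_0,\theta(0)\rangle=\int_0^TBu(t)\cdot D\theta_x(0,t)\,dt .
\]
Taking $\theta_0\in E_j^*$ gives
\begin{equation}\label{duh}
P_jy(T)=e^{-TL}P_jy_0+\int_0^Te^{-tL}b_j\,u(T-t)\,dt .
\end{equation}
By the finite-dimensional Hautus test,
\begin{equation}\label{hautus}
\delta_j=0\iff E_j^*\text{ contains an eigenfunction $\theta$ of $L^*$ with }B\tr D\theta'(0)=0 .
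\end{equation}
For such a $\theta$, the number $\langle y(T),\theta\rangle$ does not depend on $u$, and it is nonzero for some $y_0$. This proves the first point of Theorem \ref{thm2}.

\section{Null-controllability result for $n$ coupled equations}

\subsection{Some preliminary results}

Replacing $L$ by $L+R$ multiplies states and controls by $e^{-Rt}$, so it changes the costs by bounded factors. We make this replacement until the end of Section \ref{sec31}. We translate $\Omega_j$ and $\Gamma_j$ by $R$, but we keep the numbers $\mu_j$. Then $P_j$, $b_j$ and $\rho_j$ do not change, and $\delta_j$ changes by a factor $\asymp1$, because the $n_j$ are bounded (Lemma \ref{spec}).

Put $L_0=-D\partial_{xx}+R$, so that $\|L-L_0\|\le R-1$. A point $z\notin\bigcup_j\Omega_j$ is at distance at least $R$ from the spectrum of the self-adjoint operator $L_0$. A Neumann series then gives
\begin{equation}\label{res}
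\big\|\big(z-L_0-s(L-L_0)\big)^{-1}\big\|\le1,\qquad 0\le s\le1 .
\end{equation}
In particular, such a point is at distance at least $1$ from the spectrum of $L$.

\begin{lemma}\label{spec}
\begin{enumerate}
\item The dimension $n_j$ is the number of pairs $(i,k)$ with $d_ik^2\in S_j$. One has $n_j\le C$, $\mu_j\ge cj^2$, and
\[
\mu_j\le\Re z\le\mu_j+C,\qquad|\Im z|\le R\qquad\text{for }z\in\overline\Omega_j .
\]
\item If $\phi$ is holomorphic near $\overline\Omega_j$, then $\|\phi(L)P_j\|\le C\max_{\Gamma_j}|\phi|$. In particular, $\|e^{-tL}P_j\|\le Ce^{-\mu_jt}$ for $t\ge0$.
\item For $y\in H^{-1}$, one has $\|y\|_{H^{-1}}^2\asymp\sum_j\mu_j^{-1}\|P_jy\|_{L^2}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among $n+1$ pairs $(i,k)$, two have the same $i$, and the gaps of each sequence $(d_ik^2)_k$ tend to infinity. So, far enough along the real axis, an interval of length $2nR$ contains $d_ik^2$ for at most $n$ pairs. Hence every $S_j$ is finite, and it comes from at most $n$ pairs when $j$ is large. The bound $\mu_j\ge cj^2$ follows from $\#(S\cap[0,\mu])\le C\sqrt\mu$. By \eqref{res}, the rank of the Riesz projection of $L_0+s(L-L_0)$ does not depend on $s$, which gives $n_j$.

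(2) Use the Cauchy integral over $\Gamma_j$, whose length is bounded, and \eqref{res}.

(3) We use \cite[Theorem 1]{MS}: if the spectrum of a self-adjoint operator lies in a sequence of segments at mutual distances at least $d$, and a perturbation has norm less than $d/2$, then the Riesz subspaces of the perturbed operator attached to these segments form an unconditional basis. With $d=2R$, this shows that $\theta\mapsto(P_j^*\theta)_j$ is an isomorphism from $L^2$ onto the Hilbert sum of the $E_j^*$.

By (2) for $L^*$, applied to $z$ and $1/z$, we have $\|L^*\theta\|\asymp\mu_j\|\theta\|$ on $E_j^*$. So the same map is an isomorphism from $\mathcal D(L^*)=H^2\cap H_0^1$ onto the sum with weights $\mu_j^2$. Interpolation gives the sum with weights $\mu_j$ for $H^1_0$, and (3) follows by duality.
\end{proof}

Let $p_\lambda$ be the algebraic multiplicity of an eigenvalue $\lambda$ of $L$. Define
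\[
\Delta(z)=\prod_\lambda\Big(1-\frac z\lambda\Big)^{p_\lambda},\qquad
\Theta_j(z)=\prod_{\lambda\in\Omega_j}\Big(\frac{\lambda-z}{\lambda+z}\Big)^{p_\lambda},\qquad
\Theta(z)=\frac{\Delta(z)}{\Delta(-z)}=\prod_j\Theta_j(z).
\]
The spectrum is invariant under conjugation. Therefore $\Theta_j$ and $\Theta$ are Blaschke products in $\C_+=\{\Re z>0\}$.

\begin{lemma}\label{prod}
For $z\in\Gamma_j$,
\[
|\Delta(-z)|\asymp\mu_j^{-n/2}e^{\pi\sigma\sqrt{\mu_j}},\qquad|\Theta(z)|^{-1}\le Ce^{C\sqrt{\mu_j}},\qquad\text{where }\sigma=\sum_id_i^{-1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{spec}(1), we can pair the eigenvalues $\lambda$ of $L$ with the eigenvalues $\lambda^0$ of $L_0$, counting multiplicities, so that $|\lambda-\lambda^0|\le C$. Let $z\notin\bigcup_j\Omega_j$. Then $|\lambda-z|\ge1$ and $|\lambda^0-z|\ge1$, so the ratio $|\lambda-z|/|\lambda^0-z|$ and its inverse are at most $1+C/|\lambda^0-z|$.

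Moreover $\sum|\lambda^0-z|^{-1}\le C$. Indeed, if $k_0$ minimizes $|d_ik^2+R-z|$, then $2|d_ik^2+R-z|\ge d_i(k-k_0)^2$ for all $k$. Since $\prod\lambda^0/\lambda$ converges to a nonzero limit, Euler's product gives
\[
|\Delta(z)|\asymp\prod_{i=1}^n\Big|\frac{\sin\pi\omega_i}{\omega_i}\Big|,\qquad\omega_i^2=\frac{z-R}{d_i},\qquad z\notin\bigcup_j\Omega_j .
\]
It suffices to prove the lemma for large $j$. The first estimate is the last formula at the point $-z$, since $\sqrt{(z+R)/d_i}=\sqrt{\mu_j/d_i}+O(1)$ on $\Gamma_j$. For $z\in\Gamma_j$ we also have $|\omega_i^2-k^2|\ge R/d_i$ for all $k\ge1$. Hence $|\sin\pi\omega_i|\ge2\dist(\omega_i,\mathbb Z)\ge c\mu_j^{-1/2}$, and $|\Delta(z)|\ge c\mu_j^{-n}$. The second estimate follows.
\end{proof}

Let $\HH$ be the Hardy space of Laplace transforms $\widehat v(z)=\int_0^\infty e^{-zt}v(t)\,dt$ of functions $v\in L^2(0,\infty;\C^m)$. Its norm is $\|\widehat v\|=\|v\|_{L^2}$, which is also the norm of $\widehat v$ in $L^2(i\R,|dz|/2\pi)$. We have $|f(z)|\le\|f\|/\sqrt{2\Re z}$, so $|f|\le C\|f\|$ on every $\Gamma_j$.

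If $F$ is a finite combination of functions $t^re^{-\lambda t}$ with $\lambda\in\C_+$, put
\[
\widetilde F(z)=-\int_0^\infty e^{zt}F(t)\,dt .
\]
This extends to a rational function with poles in $\C_+$. It is the only such function that vanishes at infinity and for which the residues of $e^{-tz}\widetilde F(z)$ add up to $F(t)$. By Plancherel's theorem, $\widetilde F$ is orthogonal to the Hardy space on $i\R$ and has norm $\|F\|_{L^2(0,\infty)}$.

The next lemma goes back to Schwartz \cite{Sch}. We include the proof, since our exponents are complex and may be multiple.

\begin{lemma}\label{schw}
Let $\mathcal E$ be the linear span of the functions $t^re^{-\lambda t}$, where $\lambda$ is an eigenvalue of $L$ and $r<p_\lambda$. Then $\|g\|_{L^2(0,\infty)}\le C\|g\|_{L^2(0,T)}$ for all $g\in\mathcal E$.
\end{lemma}

\begin{proof}
It suffices to consider the smallest $T$ of the compact interval. The function $f=\Theta\widetilde g$ belongs to the scalar Hardy space and has norm $\|g\|_{L^2(0,\infty)}$. Also $g(t)=\sum_j\oi e^{-tz}f/\Theta\,dz$. By Lemma \ref{prod},
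\[
|g(t)|\le C\|g\|_{L^2(0,\infty)}\,e^{R|\Im t|}\sum_je^{C\sqrt{\mu_j}-\mu_j\Re t},\qquad\Re t>0 .
\]
Suppose that $\|g_p\|_{L^2(0,\infty)}=1$ and $\|g_p\|_{L^2(0,T)}\to0$. By Montel's theorem, a subsequence converges locally uniformly in $\{\Re t>0\}$. Its limit is holomorphic and vanishes on $(0,T)$, so it is zero. Since $|g_p(t)|\le Ce^{-\mu_1t/2}$ for $t\ge T$, the subsequence also tends to zero in $L^2(T,\infty)$. This is a contradiction.
\end{proof}

\subsection{The moment problem}

In the rest of Section 2 we assume that $\delta_j>0$ for all $j$. For $f$ holomorphic near $\overline\Omega_j$ with values in $\C^m$, set
\[
M_jf=\oi(z-L)^{-1}b_jf(z)\,dz\in E_j .
\]
This vector depends only on the \emph{jets} of $f$, that is, on the values $f^{(r)}(\lambda)$ with $\lambda\in\Omega_j$ and $r<p_\lambda$. Any finite family of jets is realized by a function of $\HH$. By the holomorphic functional calculus,
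\[
M_j(\phi f)=\phi(L)M_jf\quad\text{for scalar }\phi,\qquad M_j\widehat v=\int_0^\infty e^{-tL}b_jv(t)\,dt .
\]
Since $\delta_j>0$, the map $M_j$ is onto $E_j$.

For a sequence $w=(w_j)$ with $w_j\in E_j$, let
\[
\mathfrak m(w)=\inf\{\|f\|:\ f\in\HH,\ M_jf=w_j\text{ for all }j\}\in[0,+\infty].
\]
Then
\begin{equation}\label{reduction}
K(T,y_0)\asymp\mathfrak m\big((e^{-TL}P_jy_0)_j\big).
\end{equation}
Indeed, by \eqref{duh} and Lemma \ref{spec}(3), $y(T)=0$ if and only if the function $v(t)=-u(T-t)\mathbf 1_{(0,T)}(t)$ satisfies $M_j\widehat v=e^{-TL}P_jy_0$ for all $j$. This gives one inequality. For the other, note that the entries of $e^{-tL}b_j$ belong to $\mathcal E$. If $v\in L^2(0,\infty)$, the linear form $g\mapsto\int_0^\infty gv$ on $\mathcal E$ is bounded by $C\|v\|\,\|g\|_{L^2(0,T)}$, by Lemma \ref{schw}. It is therefore represented by a function supported in $(0,T)$, of norm at most $C\|v\|$. We apply this to each component of $v$.

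Let $\NN=\{f\in\HH:\ M_jf=0\text{ for all }j\}$.

\begin{lemma}\label{inner}
There is a bounded holomorphic $m\times m$ matrix function $\Psi$ on $\C_+$, unitary almost everywhere on $i\R$, with the following properties.
\begin{enumerate}
\item $\NN=\Psi\HH$.
\item $\Xi=\Theta\Psi^{-1}$ is holomorphic in $\C_+$, and $\|\Xi(z)\|\le1$.
\item For $f$ holomorphic near $\overline\Omega_j$, $M_jf=0$ if and only if $\Psi^{-1}f$ has no pole in $\Omega_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Beurling--Lax theorem \cite{Lax} states that a closed subspace of $\HH$ which is invariant under multiplication by $e^{-sz}$, $s\ge0$, has the form $\Psi\HH(\C^{m'})$. Here $m'\le m$, and $\Psi$ is bounded and holomorphic with isometric boundary values. This applies to $\NN$.

By the Cayley--Hamilton theorem, $\Theta_j(L)=0$ on $E_j$. Hence $\Theta\HH\subset\NN$. So $\Theta\,\mathrm{Id}=\Psi\Xi$ for a matrix $\Xi$ such that the entries of $\Xi/(1+z)$ lie in the Hardy space. This forces $m'=m$. Then $\Xi$ has unitary boundary values, and $\|\Xi\|\le1$ in $\C_+$ by the maximum principle in the Smirnov class.

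By (2), both conditions in (3) depend only on the jets of $f$, so we may assume that $f\in\HH$. Put $g=(\Theta/\Theta_j)f$. Then $M_lg=0$ for $l\ne j$, and $M_jg=(\Theta/\Theta_j)(L)M_jf$, where $(\Theta/\Theta_j)(L)$ is invertible on $E_j$. Thus $M_jf=0$ if and only if $\Psi^{-1}g=\Xi f/\Theta_j$ belongs to $\HH$. Since $\Theta_j$ is a finite Blaschke product, this means that $\Xi f/\Theta_j$ has no pole in $\Omega_j$. That is equivalent to the stated condition.
\end{proof}

By Lemma \ref{inner}(3) and the surjectivity of $M_j$, we can define a linear map $c_j:E_j\to\C^m$ and the weight $\kappa_j$ by
\begin{equation}\label{cj}
c_jM_jf=\oi\Psi(z)^{-1}f(z)\,dz,\qquad\kappa_j=\|c_j\| .
\end{equation}
Replacing $f$ by $e^{-tz}f$ gives
\begin{equation}\label{cjt}
c_je^{-tL}M_jf=\oi e^{-tz}\Psi(z)^{-1}f(z)\,dz .
\end{equation}

\begin{proposition}\label{data}
Let $w_j\in E_j$ for $j\ge1$. Then $\mathfrak m(w)<\infty$ if and only if the series
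\[
F(t)=\sum_jc_je^{-tL}w_j
\]
converges in $L^2(\varepsilon,\infty)$ for every $\varepsilon>0$ and its sum belongs to $L^2(0,\infty)$. In that case $\mathfrak m(w)=\|F\|_{L^2(0,\infty)}$.

In particular, a datum $y_0\in H^{-1}$ can be steered to zero at time $T$ if and only if this condition holds for $w_j=e^{-TL}P_jy_0$, and then
\begin{equation}\label{costdata}
K(T,y_0)\asymp\Big\|\sum_jc_je^{-(T+t)L}P_jy_0\Big\|_{L^2(0,\infty)} .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $w_j=0$ for $j>J$, and put $\Pi=\Theta_1\cdots\Theta_J$. By prescribing finitely many jets of $g\in\HH$, we find a solution of the form $f=(\Theta/\Pi)g$. The function $\Psi^{-1}f=\Xi g/\Pi$ is the sum of an element of $\HH$ and of its finitely many principal parts. By \eqref{cjt}, these principal parts add up to $\widetilde F$. Hence $\Psi\widetilde F\in f+\NN$ is also a solution. Since $\Psi$ is unitary on $i\R$, this solution is orthogonal to $\NN=\Psi\HH$ and has norm $\|F\|_{L^2(0,\infty)}$. It is therefore the solution of least norm.

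Suppose next that the series converges in $L^2(0,\infty)$. The solutions just built for its partial sums form a Cauchy sequence in $\NN^\perp$. Their limit solves the full problem, so again $\mathfrak m(w)=\|F\|_{L^2(0,\infty)}$. Applying this to $e^{-\varepsilon L}w=(e^{-\varepsilon L}w_j)_j$, we get
\begin{equation}\label{eps}
\mathfrak m(e^{-\varepsilon L}w)=\|F\|_{L^2(\varepsilon,\infty)}\quad\text{whenever the series converges in }L^2(\varepsilon,\infty).
\end{equation}

Now let $f$ be a solution for a general $w$. By \eqref{cjt} and Lemmas \ref{prod} and \ref{inner}(2),
\[
|c_je^{-tL}w_j|\le C\|f\|e^{C\sqrt{\mu_j}-\mu_jt}.
\]
So the series converges in every $L^2(\varepsilon,\infty)$. Since $e^{-\varepsilon z}f$ is a solution for $e^{-\varepsilon L}w$, \eqref{eps} gives $\|F\|_{L^2(0,\infty)}\le\|f\|$.

Conversely, assume the condition on the series. Then \eqref{eps} provides solutions for $e^{-\varepsilon L}w$ of norm at most $\|F\|_{L^2(0,\infty)}$. A weak limit point as $\varepsilon\to0$ is a solution for $w$ with the same bound. The last assertion follows from \eqref{reduction}.
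\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $\mathcal G$ denote the supremum in \eqref{main}, with $\kappa_j$ defined by \eqref{cj}.

\subsubsection{Positive null controllability result}
Assume that $\mathcal G<\infty$, and let $y_0\in H^{-1}$. For $r\in\mathbb Z$, put
\[
J_r=\{j:\ 4^r\le\mu_j<4^{r+1}\},\qquad\eta_r^2=\sum_{j\in J_r}\mu_j^{-1}\|P_jy_0\|^2 .
\]
By Lemma \ref{spec}(2) and the Cauchy--Schwarz inequality,
\[
\sum_{j\in J_r}\big|c_je^{-(T+t)L}P_jy_0\big|\le Ce^{-4^rt}\sum_{j\in J_r}\kappa_je^{-T\mu_j}\|P_jy_0\|\le C\sqrt{\mathcal G}\;2^r\eta_r\,e^{-4^rt}.
\]
Moreover, by Lemma \ref{spec}(3),
\[
\int_0^\infty\Big(\sum_r2^r\eta_re^{-4^rt}\Big)^2dt=\sum_{r,s}\frac{2^{r+s}\eta_r\eta_s}{4^r+4^s}\le\sum_{r,s}2^{-|r-s|}\eta_r\eta_s\le3\sum_r\eta_r^2\le C\|y_0\|_{H^{-1}}^2 .
\]
So the series in \eqref{costdata} converges in $L^2(0,\infty)$, and Proposition \ref{data} gives $K(T)^2\le C\mathcal G$. For $y_0\in E_j$ the series has a single term. The same computation then gives $K_j(T)\le C\kappa_je^{-T\mu_j}$, whether or not $\mathcal G$ is finite.

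\subsubsection{The negative null controllability result}
Fix $N>0$ and a nonempty set $J$ of indices $j$ with $N\le\mu_j<4N$. Let $K_J$ be the supremum of $K(T,y_0)$ over $y_0\in\bigoplus_{j\in J}E_j$ with $\|y_0\|_{H^{-1}}\le1$.

Take $y_0=\sum_{j\in J}y_j$ with $y_j\in E_j$, and let $F$ be the sum in \eqref{costdata}. Then
\[
\int_0^\infty e^{-Nt}F(t)\,dt=\sum_{j\in J}a_jy_j,\qquad\text{where }a_j=c_j(N+L)^{-1}e^{-TL}\big|_{E_j}.
\]
By \eqref{costdata} and Lemma \ref{spec}(3),
\[
\Big|\sum_{j\in J}a_jy_j\Big|\le\frac{\|F\|_{L^2(0,\infty)}}{\sqrt{2N}}\le\frac{CK_J}{N}\Big(\sum_{j\in J}\|y_j\|^2\Big)^{1/2}.
\]
We optimize over $(y_j)$ in each of the $m$ coordinates and add the results. This gives $\sum_{j\in J}\|a_j\|^2\le CK_J^2/N^2$. On the other hand, by Lemma \ref{spec}(2),
\[
\kappa_j\le\|a_j\|\,\|(N+L)e^{TL}P_j\|\le CNe^{T\mu_j}\|a_j\| .
\]
Therefore
\[
\sum_{j\in J}\kappa_j^2e^{-2T\mu_j}\le CK_J^2\le CK(T)^2 .
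\]
Taking all the indices of the window gives $\mathcal G\le CK(T)^2$, which completes the proof of \eqref{main}. Taking $J=\{j\}$ and $N=\mu_j$ gives $\kappa_je^{-T\mu_j}\le CK_j(T)$.

\subsubsection{Size of the weights}
Let $w\in E_j$. By the definition of $\delta_j$, we have $w=M_jf$ for a polynomial $f=\sum_{r<n_j}(z-\mu_j)^rv_r$ with $|v_r|\le\|w\|/\delta_j$. Then \eqref{cj} and Lemmas \ref{prod} and \ref{inner}(2) give $\kappa_j\le Ce^{C\sqrt{\mu_j}}/\delta_j$.

Conversely, apply Proposition \ref{data} to the sequence whose only nonzero term is $w$. It gives $f\in\HH$ with $M_jf=w$ and $\|f\|\le C\kappa_j\|w\|$. Let $\pi_j$ be the characteristic polynomial of $L|_{E_j}$. The Hermite polynomial
\[
p(z)=\oi\frac{f(\zeta)}{\pi_j(\zeta)}\,\frac{\pi_j(\zeta)-\pi_j(z)}{\zeta-z}\,d\zeta
\]
has degree less than $n_j$ and the same jets as $f$, so $M_jp=w$. Since $|\pi_j|\ge1$ on $\Gamma_j$, its coefficients in powers of $z-\mu_j$ are at most $C\|f\|$. Hence $1/\delta_j\le C\kappa_j$. This proves \eqref{weights} and completes the proof of Theorem \ref{thm2}. \qed

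\section{Null-controllability result with one control}

\subsection{Proof of Theorem \ref{thm3}}\label{sec31}

Let $m=1$. The replacement of $L$ by $L+R$ only translates the variable $z$ in $V$, $\chi$ and $Y$. By Gronwall's lemma, $\chi$ is an entire function of order at most $1/2$.

\begin{lemma}\label{Yzero}
Let $\lambda$ be an eigenvalue of $L$. Then $Y(\lambda)=0$ if and only if $L^*$ has an eigenfunction $\theta$ for $\lambda$ with $B\tr D\theta'(0)=0$.
\end{lemma}

\begin{proof}
For $\xi\in\C^n$, let $\theta$ solve the differential equation $L^*\theta=\lambda\theta$ with $\theta(0)=0$ and $D\theta'(0)=\xi$. The vector $V\tr D\theta'-(V')\tr D\theta$ does not depend on $x$. Comparing its values at $0$ and $\pi$ gives $V(0,\lambda)\tr\xi=D\theta(\pi)$. So an eigenfunction as in the statement exists if and only if the $n\times(n+1)$ matrix $[V(0,\lambda),B]$ has rank less than $n$. By Cramer's rule, the maximal minors of this matrix are $\chi(\lambda)=0$ and, up to sign, the entries of $\adj(V(0,\lambda))B$. These entries all vanish if and only if $Y(\lambda)=0$.
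\end{proof}

By \eqref{hautus} and Lemma \ref{Yzero}, $\delta_j=0$ if and only if $Y(\lambda)=0$ for some eigenvalue $\lambda\in\Omega_j$. In that case $\rho_j=0$.

Assume now that $\delta_j>0$. For $\theta\in E_j^*$, two integrations by parts give
\[
\langle Y(z),(L^*-z)\theta\rangle=\chi(z)\,B\cdot D\theta'(0).
\]
In other words,
\begin{equation}\label{PY}
P_jY(z)=-\chi(z)(z-L)^{-1}b_j .
\end{equation}
The vector $b_j$ is cyclic for $L|_{E_j}$. Hence $(z-L)^{-1}b_j$ has a pole of order exactly $p_\lambda$ at each eigenvalue $\lambda\in\Omega_j$. Since $P_jY(\lambda)=Y(\lambda)\ne0$, \eqref{PY} shows that $\chi$ vanishes at $\lambda$ to order exactly $p_\lambda$.

For $r<p_\lambda$, the function $\partial_z^rY(\lambda)$ vanishes at both endpoints and satisfies $(L-\lambda)\partial_z^rY(\lambda)=r\,\partial_z^{r-1}Y(\lambda)$. It therefore belongs to $E_j$. Let $f$ be holomorphic near $\overline\Omega_j$, and write the principal part of $f/\chi$ at $\lambda$ as $\sum_{r<p_\lambda}r!\,a_{\lambda,r}(z-\lambda)^{-r-1}$. The residue theorem and \eqref{PY} give
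\begin{equation}\label{MY}
\sum_{\lambda,r}a_{\lambda,r}\,\partial_z^rY(\lambda)=\oi\frac f\chi\,Y\,dz=-M_jf,\qquad\sum_\lambda a_{\lambda,0}=\oi\frac f\chi\,dz .
\end{equation}
Since $M_j$ is onto, the $n_j$ vectors $\partial_z^rY(\lambda)$ form a basis of $E_j$. Thus $\rho_j>0$, which proves the first point. Moreover, by \eqref{rho} and \eqref{MY}, the formula
\[
\zeta_j(M_jf)=\oi\frac f\chi\,dz
\]
defines a linear form on $E_j$ of norm exactly $1/\rho_j$.

Assume finally that $\delta_j>0$ for all $j$. Hadamard's theorem gives $\chi=\chi(0)\Delta$. By \eqref{MY}, $M_jf=0$ if and only if $f/\chi$ has no pole in $\Omega_j$. Hence $\NN=\Theta\HH$, and we may take $\Psi(z)=\Theta(z)=\chi(z)/\chi(-z)$. Formula \eqref{cj} becomes
\[
c_j=\zeta_j\circ\chi(-L)\big|_{E_j}.
\]
Apply Lemma \ref{spec}(2) to $\chi(-z)$ and to $1/\chi(-z)$, and use Lemma \ref{prod}. This gives
\[
\|\chi(-L)w\|\asymp\mu_j^{-n/2}e^{\pi\sigma\sqrt{\mu_j}}\|w\|\qquad\text{for }w\in E_j .
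\]
Therefore $\kappa_j\asymp\mu_j^{-n/2}e^{\pi\sigma\sqrt{\mu_j}}/\rho_j$. The last assertion of the theorem follows from Theorem \ref{thm2}. \qed

\subsection{Proof of Theorem \ref{thm1}}

We return to the original operator $L$, with the coefficients \eqref{two}. Here $\sigma=1+1/\sqrt\nu$. Put
\[
s(z,x)=\frac{\sin(x\sqrt z)}{\sqrt z},\qquad W(z,x)=\int_x^\pi s(z,\xi-x)\,q(\xi)\,s(z/\nu,\pi-\xi)\,d\xi .
\]
Then
\[
V(x,z)=\begin{pmatrix}s(z,\pi-x)&W(z,x)\\0&s(z/\nu,\pi-x)\end{pmatrix},\qquad\chi(z)=s(z,\pi)\,s(z/\nu,\pi),
\]
and the two components of $Y(z)$ are
\[
Y_1(z)=s(z,\pi)W(z,x)-W(z,0)\,s(z,\pi-x),\qquad Y_2(z)=s(z,\pi)\,s(z/\nu,\pi-x).
\]
The eigenvalues are the numbers $k^2$ and $\nu l^2$, with $k,l\ge1$. Since $W(k^2,0)=\sqrt\nu\,I_k/k^2$,
\begin{equation}\label{Yk}
Y(k^2)=-\frac{\sqrt\nu\,I_k}{k^3}\begin{pmatrix}\sin k(\pi-x)\\0\end{pmatrix}.
\end{equation}
If $\nu l^2$ is not the square of an integer, then $Y_2(\nu l^2)\ne0$. By Theorem \ref{thm3}(1), all the $\rho_j$ are positive if and only if no $I_k$ vanishes. We assume this from now on.

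For large $j$, the set $S_j$ contains at most one number of each of the sequences $(k^2)$ and $(\nu l^2)$. There are three cases.

\smallskip
\emph{Case 1: $S_j$ contains only $k^2$, a simple eigenvalue.} Then $\rho_j=\|Y(k^2)\|\asymp|I_k|/k^3$.

\smallskip
\emph{Case 2: $S_j$ contains only $\nu l^2$, a simple eigenvalue.} This number is at distance more than $2R$ from every square, so $|\sin(\pi\sqrt\nu\,l)|\ge c/l$. Hence $\rho_j\ge\|Y_2(\nu l^2)\|\ge cl^{-3}$.

\smallskip
\emph{Case 3: $S_j$ contains $k^2$ and $\nu l^2$, possibly equal.} Then $|\nu l^2-k^2|\le2R$, and
\[
\rho_j=\min_{a\in\C}\|Y(k^2)+aZ\|,\qquad Z=\frac{Y(\nu l^2)-Y(k^2)}{\nu l^2-k^2},
\]
where $Z=\partial_zY(k^2)$ if the two numbers are equal. For $|z-k^2|\le2R$ we have $|s(z,\pi)/(z-k^2)|\asymp k^{-2}$. Therefore $\|Z_2\|\ge ck^{-3}$.

On the disc $|z-k^2|\le k$, the imaginary part of $\sqrt z$ is bounded. So $s(z,x)$ and $s(z/\nu,x)$ are $O(k^{-1})$, $W$ is $O(k^{-2})$, and $\|Y_1(z)\|\le Ck^{-3}$. Cauchy's estimate gives $\|Z_1\|\le Ck^{-4}$. Thus $\|Z_1\|\le\|Z_2\|$ for large $k$. Since $Y_2(k^2)=0$, we get for all $a\in\C$
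\[
\|Y(k^2)+aZ\|^2\ge\|Y_1(k^2)+aZ_1\|^2+\|aZ_1\|^2\ge\tfrac12\|Y(k^2)\|^2 .
\]
By \eqref{Yk}, we again have $\rho_j\asymp|I_k|/k^3$.

\smallskip
In Cases 1 and 3 we have $k^2-2R\le\mu_j\le k^2$, and Theorem \ref{thm3} gives
\[
\kappa_j^2e^{-2T\mu_j}\asymp\frac{k^2}{I_k^2}\,e^{2\pi\sigma k-2Tk^2}.
\]
The groups of Case 2 contribute at most $C\sum_ll^2e^{2\pi\sigma\sqrt\nu\,l-2T\nu l^2}\le C$ to any sum in \eqref{main}. The finitely many small indices contribute at most $C$ to \eqref{main} and to \eqref{G}, and both suprema are at least $c$. Finally, each window $N\le\mu_j<4N$ is covered by a bounded number of windows $N'\le k\le2N'$, and conversely. Hence $K(T)^2\asymp G(T)$. \qed

\begin{remark}\label{nonlocal}
For $m\ge2$, no formula involving only $L$ and $b_j$ can give $\kappa_j$ up to constants. Take $A=0$, $D=\diag(1,2)$, and either $B=\mathrm{Id}$ or $B=\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$. There are infinitely many groups $S_j=\{k^2\}$, and for them $b_j$ is the same in both systems.

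In the first system the two equations are controlled independently, and Theorem \ref{thm3} with $n=1$ gives $\kappa_j\asymp e^{\pi k}$. The second system uses only one control. There $\rho_j=|s(k^2/2,\pi)|\,\|s(k^2,\cdot)\|\le Ck^{-2}$, so $\kappa_j\ge ce^{\pi(1+1/\sqrt2)k}$. This also shows that the factor $e^{C\sqrt{\mu_j}}$ in \eqref{weights} cannot be removed.
\end{remark}

\appendix
\section{Behaviour at the minimal time}

We consider system \eqref{sys}--\eqref{two}, and we write $I_k(q)$ for $I_k$.

\begin{proposition}\label{both}
Let $\nu>0$ and $\tau\in(0,\infty)$. There are two continuous couplings, both giving the minimal time $T_0=\tau$, such that the system is null controllable at time $\tau$ for the first and not for the second.
\end{proposition}

\begin{lemma}\label{nested}
Let $\nu>0$, and let $\varepsilon_k>0$ satisfy $\varepsilon_{k+1}/\varepsilon_k\to0$. There is a continuous real function $q$ such that $I_k(q)\neq0$ for all $k$, $|I_k(q)|\ge\varepsilon_k$ for all large $k$, and $|I_k(q)|\le3\varepsilon_k$ for infinitely many $k$.
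\end{lemma}

\begin{proof}
Let $X$ be the Banach space of real continuous functions on $[0,\pi]$ with mean zero, with the norm $\|q\|=\pi\max|q|$. Then $|I_k(q)|\le\|q\|$. By the Riemann--Lebesgue lemma, $I_k(q)\to0$ for every $q\in X$; when $\nu=1$ this uses the zero mean.

Let $g_k$ be the function $\sin(kx)\sin(k(\pi-x)/\sqrt\nu)$ minus its mean. The numbers $\|g_k\|_{L^2}^2$ are positive, and they tend to $\pi/4$ if $\nu\ne1$ and to $\pi/8$ if $\nu=1$. So $h_k=g_k/\|g_k\|^2_{L^2}$ satisfies $I_k(h_k)=1$ and $\|h_k\|\le M$, for some $M\ge1$ independent of $k$.

Choose $k_0$ such that $\sum_{l>k}\varepsilon_l\le\varepsilon_k/(6M)$ for all $k\ge k_0$. Since $X$ is not a finite union of hyperplanes, there is $q_0\in X$ with $|I_k(q_0)|>\varepsilon_{k_0}$ for $k\le k_0$. We construct by induction $q_{p+1}\in X$ and $k_{p+1}>k_p$ such that
\begin{equation}\label{ind}
\|q_{p+1}-q_p\|\le\tfrac12\varepsilon_{k_p},\qquad|I_k(q_{p+1})|\ge2\varepsilon_k\ \text{ for }k_p<k\le k_{p+1},\text{ with equality for }k=k_{p+1}.
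\end{equation}
Take $k^*>k_p$ with $M|I_{k^*}(q_p)|\le\varepsilon_{k_p}/2$, and put
\[
q'=q_p+\sum_{k=k_p+1}^{k^*}\pm3\varepsilon_kh_k,\qquad q''=q_p-I_{k^*}(q_p)\,h_{k^*}.
\]
The signs are chosen successively: the $k$-th one is the sign of $I_k$ on the sum of the preceding terms, $q_p$ included. Then $|I_k(q')|\ge3\varepsilon_k-3M\sum_{l>k}\varepsilon_l\ge2\varepsilon_k$ for $k_p<k\le k^*$, whereas $I_{k^*}(q'')=0$. Both $q'$ and $q''$ lie within $\varepsilon_{k_p}/2$ of $q_p$.

The continuous function $\min_{k_p<k\le k^*}|I_k|/\varepsilon_k$ therefore takes the value $2$ at some point $q_{p+1}$ of the segment $[q',q'']$. Let $k_{p+1}$ be an index at which the minimum is attained. This gives \eqref{ind}.

The sequence $(q_p)$ converges to some $q\in X$, and $\|q-q_p\|\le\varepsilon_{k_p}$ for all $p$. Hence $I_k(q)\ne0$ for $k\le k_0$. For $k_p<k\le k_{p+1}$ we get $|I_k(q)|\ge2\varepsilon_k-\varepsilon_{k_{p+1}}\ge\varepsilon_k$. Finally, $|I_{k_{p+1}}(q)|\le3\varepsilon_{k_{p+1}}$.
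\end{proof}

\begin{proof}[Proof of Proposition \ref{both}]
Apply Lemma \ref{nested} with $\varepsilon_k=k^3e^{\pi\sigma k-\tau k^2}$, and then with $\varepsilon_k=e^{-\tau k^2}$. In both cases \eqref{T0} gives $T_0=\tau$. In the first case the terms of $G(\tau)$ are $O(k^{-4})$, so $G(\tau)<\infty$. In the second case they are unbounded. We conclude with Theorem \ref{thm1}.
\end{proof}

\begin{remark}
Here is an explicit family. Let $\nu=1$, $\tau>0$, $\beta\in\R$, and
\[
q(x)=\sum_{k\ge1}k^\beta e^{2\pi k-\tau k^2}\cos(2kx).
\]
Then $|I_k|=\frac\pi4k^\beta e^{2\pi k-\tau k^2}$, so $T_0=\tau$ and
\[
K(T)^2\asymp\sup_{N\ge1}\sum_{k=N}^{2N}k^{2-2\beta}e^{-2(T-\tau)k^2}.
\]
The system is null controllable at time $\tau$ if and only if $\beta\ge3/2$. For $\beta<3/2$, the cost satisfies $K(T)\asymp(T-\tau)^{\beta/2-3/4}$ as $T\downarrow\tau$. The values $\beta=1$ and $\beta=3/2$ show, respectively, that \eqref{G} can be replaced neither by a bound on the individual terms nor by the convergence of the whole series.
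\end{remark}

\end{document}
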